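\documentclass[oneside,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Optimal stopping of an Ornstein--Uhlenbeck bridge: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azze, D'Auria, and Garc\'ia-Portugu\'es characterized the optimal stopping boundary for the mean of an Ornstein--Uhlenbeck bridge as the unique continuous solution of bounded variation of a nonlinear integral equation. We give a short proof of their theorem. After a change of time, the boundary is a supremum of ratios indexed by stopping times, and one elementary inequality shows that it is finite and Lipschitz continuous. The integral equation then follows from the fact that a Brownian path spends no time on a curve. Uniqueness is obtained by direct verification and holds among all continuous functions. The proof uses no parabolic regularity theory, no local time, and no derivative of the value function.
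\end{abstract}

%-------------------------------------------------%
\section{Introduction}\label{sec:intro}
%-------------------------------------------------%

The study of Optimal Stopping Problems (OSPs) for bridges goes back to \cite{Shepp1969}, who maximized the mean of a stopped Brownian Bridge (BB) by turning it into a Brownian motion on an infinite horizon. His Optimal Stopping Boundary (OSB) is explicit because the problem is self-similar. \cite{Ekstrom2009} found other explicit cases, and \cite{DeAngelisMilazzo2020} treated the exponential of a BB, where the boundary is given by an integral equation. For an Ornstein--Uhlenbeck Bridge (OUB), self-similarity is lost and the OSB need not be monotone. Even its continuity then requires work.

The OUB problem was solved by \cite{Azze2024a}, whose Theorem 1 characterizes the OSB as the unique solution of a free-boundary equation. They first show that the OSB is finite, by a pathwise comparison with an explicitly solved BB problem. They then prove that the value function is locally Lipschitz, obtain its interior smoothness from parabolic theory, and compute its partial derivatives. These derivatives feed an adaptation of the level-set method of \cite{DeAngelisStabile2019}, which makes the OSB locally Lipschitz. Smooth fit follows through \cite{DeAngelisPeskir2020}, the equation through the local time-space formula of \cite{Peskir2005a}, and uniqueness through the scheme of \cite{Peskir2005b}.

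The later works on non-monotone boundaries that we know of keep most of this route. \cite{Azze2024b} follow it for general Gauss--Markov bridges, and \cite{Campbell2026} for a class of sequential testing problems. For puts with several exercise rights, \cite{Ano2026} replaces the local time-space formula by a weak Duhamel formula, but still obtains Lipschitz continuity from level sets.

In this paper we prove the theorem of \cite{Azze2024a} in three short steps.
\begin{enumerate}
\item The gain is affine in space, so the OSB is a supremum of explicit ratios, one for each stopping time. These ratios are uniformly Lipschitz in time. This gives the existence, finiteness, and regularity of the OSB at once.
\item The pricing formula holds up to an error that accrues only near the times at which the process touches the OSB. These times form a closed null set, so the error vanishes.
\item The potential attached to any continuous solution of the equation is positive below that solution and zero above it. This identifies the potential with the premium for waiting, and the solution with the OSB.
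\end{enumerate}
Besides textbook facts on Brownian motion and martingales, we use only the basic existence theorem of optimal stopping, which is stated in Section~\ref{sec:sol_reformulated}. The conclusion is slightly stronger than the original one: the transformed OSB is globally Lipschitz, and competing solutions need not have bounded variation.

Several ingredients are borrowed. The change of time is that of \cite{Azze2024a}, after \cite{Shepp1969} and \cite{Barczy2013}. Writing a threshold as a supremum of ratios is the idea behind the index of \cite{Gittins1979}; see also \cite{Karatzas1984}, \cite{Bank2004}, and, for a recent application to an exercise boundary, \cite{Bayraktar2026}. The pairing of the Cauchy--Schwarz and Markov inequalities in Lemma~\ref{lm:key} appears in \citet[Section 3]{DeAngelisStabile2019}. The second step is an elementary substitute for the semimartingale analysis of Snell envelopes in \cite{Jacka1993}. The third starts as in \cite{Peskir2005b}, with the Markov property in place of It\^o's formula as in \cite{duToit2009} and \cite{Ekstrom2015}, and it differentiates along a fixed stopping time as in \citet[Proposition 5]{Azze2024a}. What we have not found elsewhere is the derivation of Lipschitz continuity from the ratio formula, and the use of positivity to remove all side conditions from the uniqueness statement.

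Section~\ref{sec:formulation} states the problem, and Section~\ref{sec:reformulation} rewrites it for a Brownian motion. Section~\ref{sec:sol_reformulated} contains the three steps and the main theorem. Section~\ref{sec:sol_original} translates the result back to the OUB, and Section~\ref{sec:conclusions} concludes.

%-------------------------------------------------%
\section{Formulation of the problem}\label{sec:formulation}
%-------------------------------------------------%

Fix $\alpha\neq0$, $\gamma>0$, and $z\in\R$. The OUB pinned at $X_1=z$ is the continuous process on $[0,1]$ that solves
\begin{align}\label{eq:SDE}
\rmd X_t=\mu(t,X_t)\,\rmd t+\gamma\,\rmd\widetilde B_t,\qquad
\mu(t,x):=\alpha\,\frac{z-\cosh(\alpha(1-t))\,x}{\sinh(\alpha(1-t))},\qquad 0\le t<1,
\end{align}
where $\widetilde B$ is a standard Brownian motion. We write $\E_{t,x}$ for the expectation when the process starts from $X_t=x$, and consider the OSP
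\begin{align}\label{eq:OSP_OUB}
V(t,x):=\sup_{\tau\le 1-t}\E_{t,x}[X_{t+\tau}],
\end{align}
where $\tau$ ranges over the stopping times of $\{X_{t+u}\}_{u\in[0,1-t]}$. All filtrations are the augmented natural ones.

%-------------------------------------------------%
\section{Reformulation of the problem}\label{sec:reformulation}
%-------------------------------------------------%

Let $B$ be a standard Brownian motion. Put $Y_u:=y+B_u$, and write $\E_y$ to indicate the starting point. For $k:=\cosh\alpha\ge1$, $c\in\R$, and $(s,y)\in\R_+\times\R$, define
\begin{align}\label{eq:OSP_BM}
f(s):=\sqrt{s^2+2ks+1},\qquad G(s,y):=\frac{cs+y}{f(s)},\qquad
W(s,y):=\sup_\sigma\E_y[G(s+\sigma,Y_\sigma)],
\end{align}
where $\sigma$ ranges over the stopping times of $B$. Note that $1+s\le f(s)\le s+k$. The variable
\[
M:=\sup_{u\ge0}\frac{|B_u|}{1+u}
\]
is integrable, since it is distributed as the maximal modulus of a standard BB. Moreover, $|G(s+u,Y_u)|\le|c|+|y|+M$, and $G(s+u,Y_u)\to c$ a.s.\ as $u\to\infty$. We therefore allow $\sigma=\infty$, with payoff $c$. By dominated convergence, this does not change $W$.

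\begin{proposition}[Change of time and space]\label{pr:equiv}\ \\
Let $\lambda:=\gamma\sqrt{\sinh(\alpha)/\alpha}$, $c:=z/\lambda$, and $\upsilon(t):=\sinh(\alpha t)/\sinh(\alpha(1-t))$. Given $(t,x)\in[0,1)\times\R$, define $(s,y)$ by $s=\upsilon(t)$ and $x=\lambda G(s,y)$. Then the OUB started from $X_t=x$ can be written as
\begin{align}\label{eq:rep}
X_r=\lambda G\big(\upsilon(r),Y_{\upsilon(r)-s}\big),\qquad t\le r<1,
\end{align}
with $Y$ a Brownian motion started at $y$. Furthermore,
\begin{align}\label{eq:equiv}
V(t,x)=\lambda W(s,y),\qquad \mu(t,x)=\lambda\upsilon'(t)\,\partial_sG(s,y),
\end{align}
and the relation $\upsilon(t+\tau)=s+\sigma$ matches the optimal stopping times of \eqref{eq:OSP_OUB} and \eqref{eq:OSP_BM}.
\end{proposition}

\begin{proof}
The map $\upsilon$ is an increasing bijection from $[0,1)$ onto $\R_+$. With $\varphi:=f\circ\upsilon$, the addition formulae give
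\[
\varphi(t)=\frac{\sinh\alpha}{\sinh(\alpha(1-t))},\qquad
\upsilon'=\frac{\gamma^2\varphi^2}{\lambda^2},\qquad
\mu(t,x)=\frac{z\upsilon'(t)-x\varphi'(t)}{\varphi(t)}.
\]
The last identity is the second one in \eqref{eq:equiv}. It also shows that $\rmd(\varphi X-z\upsilon)=\gamma\varphi\,\rmd\widetilde B$. Hence $(\varphi X-z\upsilon)/\lambda$ is a continuous martingale that starts from $y$ at time $t$ and has quadratic variation $\upsilon(r)-s$ at time $r$. L\'evy's characterization yields \eqref{eq:rep}. The time change is deterministic, so it matches stopping times and their payoffs, with $\tau=1-t$ corresponding to $\sigma=\infty$.
\end{proof}

%-------------------------------------------------%
\section{Solution of the reformulated problem: a ratio approach}\label{sec:sol_reformulated}
%-------------------------------------------------%

In this section $k\ge1$ and $c\in\R$ are arbitrary. We write $\lesssim$ for an inequality that holds up to a factor depending only on $k$ and $c$. The time derivative of the gain is
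\begin{align}\label{eq:h}
h(s,y):=\partial_sG(s,y)=w(s)\big(\ell(s)-y\big),\qquad
w(s):=\frac{s+k}{f^3(s)},\qquad \ell(s):=c\,\frac{1+ks}{s+k}.
\end{align}
Since $w'/w=1/(s+k)-3(s+k)/f^2$ and $\ell'=c(k^2-1)/(s+k)^2$, we have
\begin{align}\label{eq:bounds}
\frac1{(1+s)^2}\lesssim w(s)\lesssim\frac1{(1+s)^2},\qquad
|w'(s)|\lesssim\frac{w(s)}{1+s},\qquad |\ell(s)|\lesssim1,\qquad |\ell'(s)|\lesssim\frac1{1+s}.
\end{align}
In particular, $|h(s,y)|\lesssim(1+|y|)/(1+s)^2$, and so $\E_y\int_0^\infty|h(s+u,Y_u)|\,\rmd u<\infty$. By It\^o's formula,
\begin{align}\label{eq:Ito}
G(s+u,Y_u)=G(s,y)+\int_0^uh(s+r,Y_r)\,\rmd r+\int_0^u\frac{\rmd B_r}{f(s+r)},
\end{align}
where the last term is a martingale bounded in $L^2$. The premium for waiting is therefore
\begin{align}\label{eq:U}
U(s,y):=W(s,y)-G(s,y)=\sup_\sigma\E_y\int_0^\sigma h(s+u,Y_u)\,\rmd u\ \ge0.
\end{align}
It is continuous, by dominated convergence in
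\[
|U(s,y)-U(s',y')|\le\E\int_0^\infty\big|h(s+u,y+B_u)-h(s'+u,y'+B_u)\big|\,\rmd u.
\]
The stopping set is $\cD:=\{U=0\}$.

The free-boundary equation of \cite{Azze2024a}, for an unknown $\beta:\R_+\to\R$, is
\begin{align}\label{eq:FB}
G(s,\beta(s))=c-\E_{\beta(s)}\int_0^\infty h(s+u,Y_u)\,\Ind\big(Y_u\ge\beta(s+u)\big)\,\rmd u,\qquad s\ge0.
\end{align}
To shorten it, define for continuous $\beta$
\[
h_\beta(s,y):=h(s,y)\,\Ind(y<\beta(s)),\qquad U_\beta(s,y):=\E_y\int_0^\infty h_\beta(s+u,Y_u)\,\rmd u.
\]
Letting $u\to\infty$ in \eqref{eq:Ito} and taking expectations, we find
\begin{align}\label{eq:complement}
G(s,y)+U_\beta(s,y)=c-\E_y\int_0^\infty h(s+u,Y_u)\,\Ind\big(Y_u\ge\beta(s+u)\big)\,\rmd u.
\end{align}
Thus \eqref{eq:FB} says exactly that \emph{$U_\beta$ vanishes on the graph of $\beta$}.

We begin with the boundary. For a stopping time $\sigma$ with $\Pr(\sigma>0)>0$, let
\[
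A_\sigma(s):=\E\int_0^\sigma w(s+u)\,\rmd u>0,\qquad
R_\sigma(s):=\frac1{A_\sigma(s)}\,\E\int_0^\sigma w(s+u)\big(\ell(s+u)-B_u\big)\,\rmd u.
\]
The following inequality controls all of these ratios at once.

\begin{lemma}\label{lm:key}
For every such $\sigma$ and every $s\ge0$,
\[
\E\int_0^\sigma w(s+u)\,|B_u|\,\rmd u\lesssim\sqrt{1+s}\;A_\sigma(s).
\]
\end{lemma}

\begin{proof}
Put $r:=1+s$ and $m:=\E[\sigma\wedge r]$. For $u>0$ we have $\E[B_{\sigma\wedge u}^2]=\E[\sigma\wedge u]$, $\Pr(\sigma>u)\le\E[\sigma\wedge u]/u$, and $\sigma\wedge u\le(1+u/r)(\sigma\wedge r)$. Hence, by the Cauchy--Schwarz inequality,
\[
\E\big[|B_u|\Ind(\sigma>u)\big]\le\sqrt{\E[B^2_{\sigma\wedge u}]\,\Pr(\sigma>u)}\le\frac{\E[\sigma\wedge u]}{\sqrt u}\le\frac{(r+u)\,m}{r\sqrt u}.
\]
By \eqref{eq:bounds},
\[
\E\int_0^\sigma w(s+u)|B_u|\,\rmd u\lesssim\frac mr\int_0^\infty\frac{\rmd u}{(r+u)\sqrt u}=\frac{\pi m}{r^{3/2}},
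\qquad
A_\sigma(s)\gtrsim\E\int_0^{\sigma\wedge r}\frac{\rmd u}{(2r)^2}=\frac m{4r^2}.\qedhere
\]
\end{proof}

\begin{proposition}[Ratio formula and Lipschitz continuity of the boundary]\label{pr:boundary}\ \\
Let $b(s):=\sup_\sigma R_\sigma(s)$. Then $\cD=\{(s,y):y\ge b(s)\}$ and
\begin{align}\label{eq:b_bounds}
|b(s)|\lesssim\sqrt{1+s},\qquad |b(s_1)-b(s_2)|\lesssim\big|\sqrt{1+s_1}-\sqrt{1+s_2}\big|.
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:h}, the expectation in \eqref{eq:U} equals $A_\sigma(s)(R_\sigma(s)-y)$, unless $\sigma=0$ a.s., in which case it is zero. So $U(s,y)>0$ if and only if $R_\sigma(s)>y$ for some $\sigma$, that is, if and only if $y<b(s)$.

Lemma~\ref{lm:key} gives $|R_\sigma(s)|\lesssim\sqrt{1+s}$. By \eqref{eq:bounds} we may differentiate under the integral signs, and
\[
R_\sigma'(s)=\frac1{A_\sigma(s)}\,\E\int_0^\sigma\Big[w'(s+u)\big(\ell(s+u)-B_u-R_\sigma(s)\big)+w(s+u)\ell'(s+u)\Big]\rmd u.
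\]
The integrand is $\lesssim w(s+u)\big(\sqrt{1+s}+|B_u|\big)/(1+s)$ in modulus, so the lemma also gives $|R_\sigma'(s)|\lesssim1/\sqrt{1+s}$. Thus every $R_\sigma$ satisfies \eqref{eq:b_bounds} with the same constants, and so does their supremum.
\end{proof}

We now recall the basic theorem of optimal stopping \citep[Theorem 2.4 and Corollary 2.9]{Peskir2006}. Let $\xi$ be a continuous strong Markov process in a Euclidean space, and let $g$ be a continuous gain with $\E\sup_{u\ge0}|g(\xi_u)|<\infty$ from every starting point. Suppose that the value function $v$ is lower semicontinuous and that the first entry time $\sigma^*$ into $\{v=g\}$ is a.s.\ finite from every starting point. Then $\sigma^*$ is optimal, $v(\xi_u)$ is a supermartingale, and $v(\xi_{u\wedge\sigma^*})$ is a martingale.

This applies to $\xi_u=(s+u,Y_u)$ and $g=G$. Indeed, $W$ is continuous, and
\[
\sigma^*=\inf\{u\ge0:Y_u\ge b(s+u)\}
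\]
is finite by \eqref{eq:b_bounds}, because $\limsup_{u\to\infty}B_u/\sqrt u=\infty$ a.s. In view of \eqref{eq:Ito}, the process
\[
S_u:=U(s+u,Y_u)+\int_0^uh(s+r,Y_r)\,\rmd r
\]
is then a continuous supermartingale. By the Markov property, it is a martingale from any fixed time $t$ until the first entry into $\cD$ at or after $t$.

\begin{proposition}[Pricing formula]\label{pr:pricing}\ \\
$U=U_b$ on $\R_+\times\R$.
\end{proposition}

\begin{proof}
Fix $(s,y)$ and abbreviate
\[
Z_u:=U(s+u,Y_u),\quad H_u:=h(s+u,Y_u),\quad I_u:=\Ind(Y_u<b(s+u)),\quad N_u:=Z_u+\int_0^uH_rI_r\,\rmd r.
\]
The contact set $\Gamma:=\{u\ge0:Y_u=b(s+u)\}$ is closed. By Fubini's theorem it is a.s.\ Lebesgue-null, since $Y_u$ has no atoms for $u>0$.

Take $t\ge0$ and $\varepsilon>0$. Let $t':=t+\varepsilon$ and $\theta:=t'\wedge\inf(\Gamma\cap[t,\infty))$. On $\{I_t=1\}$, the time $\theta$ is the first entry into $\cD$ after $t$, capped at $t'$, and $N$ has the same increments as $S$ on $[t,\theta]$. On $\{I_t=0\}$, the process stays in $\cD$ during $[t,\theta]$, so $N$ is constant there. Hence $\E_y[N_\theta]=\E_y[N_t]$.

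Next, $Z\ge0$, and $Z_\theta=0$ on $\{\theta<t'\}$. Together with optional sampling for $S$, this gives
\[
0\le\E_y[Z_{t'}-Z_\theta]\le-\E_y\int_\theta^{t'}H_u\,\rmd u.
\]
Adding $\E_y\int_\theta^{t'}H_uI_u\,\rmd u$ throughout, we obtain
\[
\big|\E_y[N_{t'}-N_t]\big|=\big|\E_y[N_{t'}-N_\theta]\big|\le\E_y\int_\theta^{t'}|H_u|\,\rmd u
\le\E_y\int_t^{t'}|H_u|\,\Ind\big(\operatorname{dist}(u,\Gamma)\le\varepsilon\big)\,\rmd u.
\]
Sum this over $t=0,\varepsilon,2\varepsilon,\dots$ Here $N_0=U(s,y)$. Also $\E_y[N_t]\to U_b(s,y)$ as $t\to\infty$, because $0\le\E_y[Z_t]\le\E_y\int_t^\infty|H_u|\,\rmd u$ by \eqref{eq:U}. Therefore
\[
|U_b(s,y)-U(s,y)|\le\E_y\int_0^\infty|H_u|\,\Ind\big(\operatorname{dist}(u,\Gamma)\le\varepsilon\big)\,\rmd u.
\]
As $\Gamma$ is closed and null, the right-hand side tends to $0$ with $\varepsilon$, by dominated convergence.
\end{proof}

We turn to an arbitrary continuous $\beta$. For every stopping time $\sigma$, the strong Markov property gives
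\begin{align}\label{eq:Markov}
U_\beta(s,y)=\E_y\bigg[\int_0^\sigma h_\beta(s+u,Y_u)\,\rmd u+U_\beta(s+\sigma,Y_\sigma)\Ind(\sigma<\infty)\bigg].
\end{align}

\begin{proposition}[Sign of the potential of a solution]\label{pr:sign}\ \\
Let $\beta$ be a continuous solution of \eqref{eq:FB}. Then $U_\beta(s,y)=0$ for $y\ge\beta(s)$, and $U_\beta(s,y)>0$ for $y<\beta(s)$.
\end{proposition}

\begin{proof}
Let $\tau:=\inf\{u\ge0:y+B_u=\beta(s+u)\}$. If $y\ge\beta(s)$, both terms in \eqref{eq:Markov} vanish for $\sigma=\tau$. This proves the first claim.

For $u>0$, differentiating the Gaussian density gives
\[
\big|\partial_y\E[h_\beta(s+u,y+B_u)]\big|=\frac{\big|\E[h_\beta(s+u,y+B_u)B_u]\big|}u\lesssim\frac{(1+|y|)u^{-1/2}+1}{(1+s+u)^2}.
\]
This bound is integrable in $u$, locally uniformly in $y$. So $U_\beta(s,\cdot)$ is differentiable on all of $\R$, with
\begin{align}\label{eq:gradient}
|\partial_yU_\beta(s,y)|\lesssim\frac{1+|y|}{1+s}.
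\end{align}
By the first claim, $\partial_yU_\beta$ vanishes on the graph of $\beta$.

Now let $y<\beta(s)$ and $0<\delta\le1$. Before time $\tau$, both $Y=y+B$ and $Y-\delta$ lie below the graph. Apply \eqref{eq:Markov} at $y-\delta$ and at $y$, with this same $\tau$, and subtract. By \eqref{eq:h},
\[
\frac{U_\beta(s,y-\delta)-U_\beta(s,y)}\delta
=A_\tau(s)+\E_y\bigg[\frac{U_\beta(s+\tau,Y_\tau-\delta)-U_\beta(s+\tau,Y_\tau)}\delta\,\Ind(\tau<\infty)\bigg].
\]
The quotient inside the expectation tends to $0$ with $\delta$, since $(s+\tau,Y_\tau)$ is on the graph. By \eqref{eq:gradient}, its modulus is $\lesssim2+|y|+M$. Dominated convergence gives $\partial_yU_\beta(s,y)=-A_\tau(s)$, which is negative because $\tau>0$. Thus $U_\beta(s,\cdot)$ decreases strictly on $(-\infty,\beta(s)]$ and ends at $0$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{th:main}
The OSB $b$ of \eqref{eq:OSP_BM} is Lipschitz continuous on $\R_+$ and solves \eqref{eq:FB}. Every continuous solution $\beta:\R_+\to\R$ of \eqref{eq:FB} equals $b$. In particular, \eqref{eq:FB} has exactly one solution that is continuous and of bounded variation on bounded intervals.
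\end{theorem}

\begin{proof}
By Propositions~\ref{pr:boundary} and~\ref{pr:pricing}, $b$ is Lipschitz continuous and $U_b(s,b(s))=U(s,b(s))=0$ for all $s$. So $b$ solves \eqref{eq:FB}.

Let $\beta$ be any continuous solution. We claim that $\beta\ge\ell$. Suppose that $\beta(s)<\ell(s)$ for some $s$. Start $Y$ at $y=\beta(s)$, and let $\rho:=\inf\{u\ge0:Y_u=\ell(s+u)\}$. Since $U_\beta\ge0$, \eqref{eq:Markov} gives
\[
0=U_\beta(s,y)\ge\E_y\int_0^\rho h_\beta(s+u,Y_u)\,\rmd u.
\]
The integrand is non-negative, because $h>0$ below $\ell$. The integral is strictly positive whenever $Y_u<\ell(s+u)$ for all $u\in[0,1]$ and $Y_1<\beta(s+1)$. These conditions define a non-empty open set of continuous paths on $[0,1]$ started at $y$. Such a set has positive Wiener measure, which is a contradiction.

Hence $h\le0$ on and above the graph of $\beta$, that is, $h_\beta\ge h$ everywhere. By \eqref{eq:Markov} and Proposition~\ref{pr:sign}, for every $(s,y)$ and every stopping time $\sigma$,
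\[
U_\beta(s,y)\ge\E_y\int_0^\sigma h_\beta(s+u,Y_u)\,\rmd u\ge\E_y\int_0^\sigma h(s+u,Y_u)\,\rmd u.
\]
Both inequalities are equalities for $\sigma=\inf\{u\ge0:Y_u\ge\beta(s+u)\}$. So $U_\beta=U$ by \eqref{eq:U}. The set where this function is positive is $\{y<\beta(s)\}$ by Proposition~\ref{pr:sign}, and $\{y<b(s)\}$ by Proposition~\ref{pr:boundary}. Therefore $\beta=b$.
\end{proof}

\begin{remark}[Comparison with the original statement]
Bounded variation in \citet[Theorem 1]{Azze2024a} has to be read locally, as above, because $b$ is unbounded. To see this, put $r:=1+s$, and take $\sigma=r$ on $\{B_r>0\}$ and $\sigma=\infty$ otherwise. Since $w=-(1/f)'$, we have $A_\sigma(s)\le1/f(s)$ and
\[
b(s)+\sup|\ell|\ \ge\ \frac{f(s)}{f(s+r)}\,\E[B_r^-]\ \ge\ \frac1{2k}\sqrt{\frac{1+s}{2\pi}}.
\]
The original uniqueness proof also needs the sign of $h$ above a competing solution, and for this it refers to the argument given for $b$, which uses optimality. Here the sign is deduced from the equation itself.
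\end{remark}

%-------------------------------------------------%
\section{Solution of the original problem and some extensions}\label{sec:sol_original}
%-------------------------------------------------%

With $\lambda$, $c$, and $\upsilon$ as in Proposition~\ref{pr:equiv}, define
\[
b_X(t):=\lambda G\big(\upsilon(t),b(\upsilon(t))\big)\quad\text{for }0\le t<1,\qquad b_X(1):=z.
\]

\begin{corollary}
The function $b_X$ is continuous and of bounded variation on $[0,1]$. The stopping time $\tau^*=\inf\{u\ge0:X_{t+u}\ge b_X(t+u)\}$ is optimal in \eqref{eq:OSP_OUB}, and
\begin{align}\label{eq:pricing_OUB}
V(t,x)=z-\int_t^1\E_{t,x}\big[\mu(r,X_r)\Ind(X_r\ge b_X(r))\big]\,\rmd r.
\end{align}
Moreover, $b_X$ is the only continuous function $\beta$ on $[0,1)$ such that
\begin{align}\label{eq:FB_OUB}
\beta(t)=z-\int_t^1\E_{t,\beta(t)}\big[\mu(r,X_r)\Ind(X_r\ge\beta(r))\big]\,\rmd r,\qquad 0\le t<1.
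\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:bounds} and \eqref{eq:b_bounds}, the map $s\mapsto G(s,b(s))$ is locally Lipschitz and tends to $c$ as $s\to\infty$. Its derivative $h(s,b(s))+b'(s)/f(s)$ is a.e.\ $\lesssim(1+s)^{-3/2}$ in modulus, hence integrable. This proves the first assertion.

The map $(s,y)\mapsto(\upsilon^{-1}(s),\lambda G(s,y))$ is a homeomorphism from $\R_+\times\R$ onto $[0,1)\times\R$ that is increasing in $y$. It therefore matches continuous graphs, and the regions above them. By Proposition~\ref{pr:equiv}, it takes $\sigma^*$ to $\tau^*$. Multiply \eqref{eq:complement} by $\lambda$, substitute $s+u=\upsilon(r)$, and use \eqref{eq:rep} and \eqref{eq:equiv}. Proposition~\ref{pr:pricing} then becomes \eqref{eq:pricing_OUB}, and \eqref{eq:FB} becomes \eqref{eq:FB_OUB}. Theorem~\ref{th:main} completes the proof.
\end{proof}

Since $X_r$ is Gaussian and $\mu$ is affine in space, the expectations in \eqref{eq:pricing_OUB} and \eqref{eq:FB_OUB} are explicit. \citet[Sections 5 and 6]{Azze2024a} give the resulting kernel and solve the equation numerically. They also reduce other horizons and pulling levels to \eqref{eq:OSP_OUB} by scaling and translation.

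\begin{remark}[The BB]
No limit is needed to cover $\alpha=0$. Proposition~\ref{pr:equiv} holds for the BB with $k=1$, $\lambda=\gamma$, and $\upsilon(t)=t/(1-t)$, and Section~\ref{sec:sol_reformulated} allows $k=1$. In that case $\ell\equiv c$ and $w(s)=(1+s)^{-2}$. Brownian scaling in the ratio formula gives $b(s)=c+L\sqrt{1+s}$ for a constant $L$. Hence $b_X(t)=z+\gamma L\sqrt{1-t}$, which is the form of the boundary found by \cite{Shepp1969}.
\end{remark}

%-------------------------------------------------%
\section{Conclusions}\label{sec:conclusions}
%-------------------------------------------------%

We proved that the OSB of an OUB is the only continuous solution of its free-boundary equation. The main saving comes from estimating the boundary directly, through the ratios $R_\sigma$, so that the value function never has to be differentiated. Once the boundary is continuous, the pricing formula needs only the martingale properties of the value process, and uniqueness needs only the strong Markov property and one derivative of a Gaussian density. The ratio formula relies on the gain being affine in space, and we make no claim about nonlinear gains.

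\end{document}
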